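\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}
\begin{center}
{\large\bf The Probability that the Max-Cut Semidefinite Relaxation is Exact}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
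We study the probability that the Goemans--Williamson relaxation gives the exact value of the maximum cut of a random graph on $n$ vertices. We show that it equals $\exp(-\kappa n+o(n))$, where $\kappa\approx 0.852$ is the value of an explicit minimax problem in two real variables. The constant is universal. It is the same for all nondegenerate i.i.d.\ edge weights with nonnegative mean and slightly more than two moments, and for the Erd\H{o}s--R\'enyi graph $G(n,p)$ whenever $np(1-p)\ge(\log n)^6$. This gives, up to subexponential factors, the number of exact graphs and the solid angle of the SDP-exact region. We also describe the maximum cuts of a typical exact instance. The proofs rest on Gaussian approximations for random Laplacian matrices which remain accurate for exponentially rare events.
\end{abstract}

\section{Introduction}\label{sec:intro}

Semidefinite relaxations are a standard tool in combinatorial optimization, and a basic question about any of them is how often it solves the original problem. This paper answers the question, on the exponential scale, for the maximum cut. Let $w_{ij}=w_{ji}$, $1\le i<j\le n$, be real edge weights. The maximum cut and its semidefinite relaxation are
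\begin{align}
\mathrm{MC}(w)&=\max_{s\in\{-1,1\}^n}\ \frac12\sum_{i<j}w_{ij}(1-s_is_j),\label{eq:mc}\\
\mathrm{SDP}(w)&=\max_{X\succeq0,\ X_{11}=\dots=X_{nn}=1}\ \frac12\sum_{i<j}w_{ij}(1-X_{ij});\label{eq:sdp}
\end{align}
see \citet{DP93} and \citet{GW95}. The instance $w$ is called \emph{exact} if $\mathrm{MC}(w)=\mathrm{SDP}(w)$, that is, if (\ref{eq:sdp}) has a solution of rank one. Our goal is to prove that, for independent random weights,
\begin{equation}\label{eq:goal}
\lim_{n\to\infty}\frac1n\log\P(w\text{ is exact})=-\kappa ,
\end{equation}
with a constant $\kappa$ that does not depend on the law of the weights.

The set of exact instances has been studied from several sides. \citet{LP95} showed that the rank-one matrices are the vertices of the feasible set of (\ref{eq:sdp}), and that exactness is NP-hard to decide; see also \citet{B26}. \citet{CHS20} introduced the SDP-exact region of a quadratic program and described its algebraic boundary. For the maximum cut this region consists of $2^{n-1}$ spectrahedral cones, and its normalized solid angle is the probability in (\ref{eq:goal}) for standard Gaussian weights. \citet{HLW21} give the value $2-2/\sqrt3$ of this probability for $n=3$, and estimate it by simulation for other small graphs.

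Results for large $n$ concern typical instances. \citet{MS16} found the typical value of the relaxation. The rank of its solutions is studied by \citet{BN26} for random graphs, and it is of order $n^{2/5}$ for a Gaussian objective \citep{Rank26}. \citet{Ban18} proved exactness with high probability in models with a strong planted cut. Without planting, the typical values of (\ref{eq:mc}) and (\ref{eq:sdp}) differ, and for bounded or Gaussian weights concentration then shows that exactness is exponentially unlikely. That argument neither identifies the exponent nor gives a lower bound. To our knowledge the existence and the value of the limit (\ref{eq:goal}) were open even for Gaussian weights.

Section~\ref{sec:frame} reduces exactness to the positivity of a random Laplacian matrix and defines $\kappa$. The main results are stated in Section~\ref{sec:main}. In Section~\ref{sec:eig} we give nearly matching necessary and sufficient conditions for a diagonal deformation of a Wigner matrix to be positive semidefinite.

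For Gaussian weights the diagonal of the Laplacian is essentially independent of the rest of the matrix. For other weights it is not, and an approximation with polynomially small additive error says nothing about (\ref{eq:goal}). Section~\ref{sec:ga} provides two Gaussian approximations with multiplicative error $e^{o(n)}$. The second one prescribes all $n$ degrees simultaneously while keeping control of the smallest nontrivial eigenvalue. The main results are proved in Section~\ref{sec:proofs}.

We use the following notation. For a vector, $|\cdot|$ is the Euclidean norm and $|\cdot|_\infty$ is the maximum norm. For a matrix, $\|\cdot\|$ is the operator norm. The standard basis of $\R^n$ is $\be_1,\dots,\be_n$, and
\[
\one=(1,\dots,1)^\top,\qquad J=\one\one^\top,\qquad \Pi=\Id-J/n,\qquad \Sigma=\Id+J/n,\qquad \ell=\log n.
\]
The standard normal density and distribution function are $\phi$ and $\Phi$. A GOE matrix is a symmetric matrix $G$ with independent entries $G_{ij}\sim N(0,(1+\delta_{ij})/n)$, $i\le j$. We write $C_b^3$ for the bounded functions on $\R$ with three bounded continuous derivatives, and $\KL$ for relative entropy. The positive constants $C$ and $c_0$ do not depend on $n$ and may change between occurrences. We always take $n$ sufficiently large.

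\section{Random Weights and Laplacian Matrices}\label{sec:frame}

Exactness is unchanged when all weights are multiplied by a positive number. We therefore write
\begin{equation}\label{eq:model}
w_{ij}=\mu+\xi_{ij},\qquad i<j,
\end{equation}
where the $\xi_{ij}$ are independent copies of a variable $\xi$ with $\E\xi=0$ and $\E\xi^2=1$. Both $\mu$ and the law of $\xi$ may depend on $n$.

For an array $v=(v_{ij})_{i<j}$, let $A(v)$ be the symmetric matrix with entries $v_{ij}$ and zero diagonal. The Laplacian of $v$ is
\[
L(v)=\sum_{i<j}v_{ij}(\be_i-\be_j)(\be_i-\be_j)^\top=\diag(A(v)\one)-A(v).
\]
Note that $L(v)=\Pi L(v)\Pi$. For $s\in\{-1,1\}^n$ put
\[
C_s=n^{-1/2}L\big((-s_is_jw_{ij})_{i<j}\big),\qquad
Y_i(s)=(C_s)_{ii}=-\frac{s_i}{\sqrt n}\sum_{j\ne i}w_{ij}s_j .
\]
Moving vertex $i$ to the other side lowers the weight of the cut by $\sqrt n\,Y_i(s)$. We call $Y_i(s)$ the \emph{margin} of $i$. The next lemma is standard; see \citet[Lemma 1]{HLW21}.

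\begin{lem}\label{lem:cert}
The matrix $ss^\top$ solves (\ref{eq:sdp}) if and only if $C_s\succeq0$. If in addition $C_s$ has rank $n-1$, it is the only solution.
\end{lem}

\begin{proof}
Since $\Id$ is strictly feasible, a feasible $X$ is optimal if and only if some matrix $Z=A(w)-\diag(\lambda)$ satisfies $Z\succeq0$ and $ZX=0$. For $X=ss^\top$ the second condition determines $\lambda$, and gives $Z=\sqrt n\diag(s)C_s\diag(s)$. The range of every solution lies in the kernel of this $Z$, which proves the last claim.
\end{proof}

We call $w$ \emph{strictly exact} if some $C_s$ is positive semidefinite of rank $n-1$. To separate the mean from the noise, let
\[
v^s_{ij}=-s_is_j\xi_{ij}/\sqrt n,\qquad \rho=\frac1n\sum_is_i,\qquad b=\mu\rho\sqrt n .
\]
Then
\begin{equation}\label{eq:split}
C_s=L(v^s)-b\diag(s)+\frac{\mu}{\sqrt n}\,ss^\top .
\end{equation}

We next define the exponent. For $\theta>0$ and $c\in\R$ let
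\[
\Lambda_\theta(c)=-\log\int_0^\infty\phi(u-c)e^{-\theta/u}\,du,\qquad
F(\theta,c)=\Lambda_\theta(c)+\theta c-\frac{\theta^2}{2},
\]
and set
\begin{equation}\label{eq:kappa}
I=\max_{\theta>0}\ \min_{c\in\R}F(\theta,c),\qquad \kappa=I-\log2 .
\end{equation}
Let $p_{\theta,c}$ be the probability density on $(0,\infty)$ proportional to $\phi(u-c)e^{-\theta/u}$.

\begin{lem}\label{lem:saddle}
The function $\Lambda_\theta$ is positive, strictly decreasing and strictly convex. The maximum and the minimum in (\ref{eq:kappa}) are attained at a unique pair $(\theta_*,c_*)$, and $I>1$. If $U$ has density $p_{\theta_*,c_*}$, then
\begin{equation}\label{eq:saddle}
\E U=\theta_*+c_*,\qquad \E U^{-1}=\theta_*-c_*=:z_* .
\end{equation}
\end{lem}

\begin{proof}
Let $U$ have density $p_{\theta,c}$. Differentiation and an integration by parts give
\[
\Lambda_\theta'(c)=c-\E U=-\theta\,\E U^{-2},\quad
\Lambda_\theta''(c)=1-\Var U,\quad
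\partial_\theta\Lambda_\theta=\E U^{-1},\quad
\partial_\theta^2\Lambda_\theta=-\Var U^{-1}.
\]
For a density $e^{-V}$ with $V''>0$ one has $\Var U\le\E[1/V''(U)]$ \citep{BL76}. Here $V''(u)=1+2\theta/u^3$, so $\Var U<1$. Also $\Lambda_\theta(c)\ge-\log\Phi(c)>0$. Thus $F(\theta,\cdot)$ is strictly convex and tends to infinity at $\pm\infty$. Its minimizer is unique and depends smoothly on $\theta$, and $k(\theta)=\min_cF(\theta,c)$ is strictly concave.

We have $\limsup_{\theta\downarrow0}k(\theta)\le\inf_c\{-\log\Phi(c)\}=0$, and $k(\theta)\le F(\theta,0)\le C+\theta-\theta^2/2$. On the other hand, $1/u\ge2-u$ for $u>0$ gives $\Lambda_1(c)>3/2-c$, whence $k(1)>1$. So $k$ has a unique maximizer. The equations $\partial_cF=\partial_\theta F=0$ at that point are (\ref{eq:saddle}).
\end{proof}

Let $\nu_*$ be the law of $z_*+U$. It has mean $2\theta_*$ and density proportional to
\begin{equation}\label{eq:nu}
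\exp\Big(-\frac{(y-\theta_*)^2}{2}-\frac{\theta_*}{y-z_*}\Big),\qquad y>z_* .
\end{equation}
Numerical quadrature gives $\theta_*\approx1.15$, $z_*\approx0.88$, $I\approx1.545$ and $\kappa\approx0.852$. These decimals are not used in the proofs.

\section{The Probability of Exactness}\label{sec:main}

Theorem~\ref{th:main} gives the exponential rate of exactness, and Theorem~\ref{th:structure} describes a typical exact instance. Both hold under a Lindeberg condition with a logarithmic margin.

\begin{assumption}\label{as:main}
In (\ref{eq:model}), $0\le\mu=o(\sqrt n)$ and $\ell^6\,\E[\xi^2;\,|\xi|>\sqrt n/\ell^3]\to0$.
\end{assumption}

If the law of the weights does not depend on $n$, it is enough that $\mu\ge0$ and $\E\,\xi^2\log^6(2+|\xi|)<\infty$. No symmetry or smoothness is required.

\begin{thm}\label{th:main}
Under Assumption~\ref{as:main}, with $\kappa$ given by (\ref{eq:kappa}),
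\[
\P(w\text{ is exact})=e^{-\kappa n+o(n)},\qquad
\P(w\text{ is strictly exact})=e^{-\kappa n+o(n)} .
\]
Moreover, the Laplacian of the centered weights satisfies $\P\big(L((\xi_{ij}))\succeq0\big)=e^{-In+o(n)}$.
\end{thm}

For standard Gaussian weights, the theorem says that the SDP-exact region occupies a fraction $(e^{-\kappa}+o(1))^n$ of the unit sphere of $\R^{n(n-1)/2}$, where $e^{-\kappa}\approx0.427$. We do not identify the subexponential factor.

\begin{rmk}
Neither the sign condition nor the tail condition can simply be dropped. If all weights are negative, then $C_{\one}\succeq0$ and the instance is exact. The graph $G(n,p)$ with $np\to0$ is a forest, and hence exact, with probability tending to one. We do not claim that the powers of $\ell$ are optimal.
\end{rmk}

\begin{thm}\label{th:structure}
Let Assumption~\ref{as:main} hold and let $\eps>0$. Conditionally on $w$ being exact, with probability at least $1-e^{-c_0n}$ every maximum cut $s$ satisfies
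\[
\sup_{t\in\R}\Big|\frac1n\#\{i:Y_i(s)\le t\}-\nu_*((-\infty,t])\Big|\le\eps .
\]
\end{thm}

In any maximum cut the margins are nonnegative. Theorem~\ref{th:structure} shows that exactness typically forces much more: all but $o(n)$ of them exceed $z_*$.

\subsection{Exact Graphs}

A graph is exact if the indicator of its edge set is an exact instance. Write $e(\Gamma)$ for the number of edges of a graph $\Gamma$.

\begin{cor}\label{cor:graphs}
Let $\Gamma\sim G(n,p)$. (i) If $np(1-p)\ge(\log n)^6$, then $\Gamma$ is exact with probability $e^{-\kappa n+o(n)}$. In particular, the number of exact graphs on $n$ labelled vertices is $2^{\binom n2}e^{-\kappa n+o(n)}$. (ii) For fixed $p\in(0,1)$, conditionally on $\Gamma$ being exact,
\[
\frac{\mathrm{MC}(\Gamma)-e(\Gamma)/2}{\sqrt{p(1-p)}\;n^{3/2}}\longrightarrow\frac{\theta_*}{2}\qquad\text{in probability.}
\]
\end{cor}

\section{Eigenvalue Inequalities for Deformed Wigner Matrices}\label{sec:eig}

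In this section $y\in\R^n$ is deterministic. We show that $\diag(y)$ minus a Wigner matrix is approximately positive semidefinite precisely when, up to small errors, $n^{-1}\sum_i(y_i-z)^{-1}\le z$ for some $z$ below the $y_i$.

\subsection{A Sufficient Condition}

Call an array $v$ \emph{regular} if its entries are independent and
\begin{equation}\label{eq:regular}
\E v_{ij}=0,\qquad \E v_{ij}^2=1/n,\qquad |v_{ij}|\le\beta:=2\ell^{-3}.
\end{equation}

\begin{lem}\label{lem:suff}
Let $v$ be regular and $z<\min_iy_i$. With probability at least $1-1/n$,
\[
\lambda_{\min}\big(\diag(y)-A(v)\big)\ge z-\frac1n\sum_i\frac1{y_i-z}-C\ell^{-1/3},
\]
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
We use Corollary 2.7 of \citet{BvH24}. Let $X$ be a deterministic symmetric $n\times n$ matrix plus a sum of independent centered symmetric matrices of norm at most $\beta$. Let $X_G$ be the Gaussian matrix with the same mean and covariance. The corollary states that, with probability at least $1-ne^{-t}$,
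\[
|\lambda_{\max}(X)-\E\lambda_{\max}(X_G)|\le C\big(\sigma_*t^{1/2}+\beta^{1/3}\sigma^{2/3}t^{2/3}+\beta t\big).
\]
Here $\sigma^2=\|\E(X-\E X)^2\|$ and $\sigma_*^2=\sup_{|x|=|x'|=1}\Var(x^\top Xx')$. Take $X=A(v)-\diag(y)$ and $t=2\ell$. Since $\sigma\le1$ and $\sigma_*^2\le2/n$, the right side is $O(\ell^{-1/3})$.

By Jensen's inequality, $\E\lambda_{\max}(X_G)\le\E\lambda_{\max}(G-\diag(y))$ for a GOE matrix $G$. Let $\gamma\sim N(0,\Id)$. For unit vectors $x,x'$,
\[
\E(x^\top Gx-x'^\top Gx')^2=\frac4n\big(1-(x^\top x')^2\big)\le\frac4n|x-x'|^2 .
\]
The Sudakov--Fernique inequality for processes with equal means \citep[Theorem 2.2.3]{AT07} therefore gives
\[
\E\lambda_{\max}(G-\diag(y))\le-z+\E\max_{|x|=1}\sum_i\Big(\frac{2\gamma_ix_i}{\sqrt n}-(y_i-z)x_i^2\Big)
\le-z+\frac1n\sum_i\frac1{y_i-z}.\qedhere
\]
\end{proof}

\subsection{A Necessary Condition}

For $R>0$ let $h_R(u)=1/\max(u,1/R)$, $u\in\R$. The next proof uses the equation of \citet{Pas72} and the subordination argument of \citet{Bia97}. We give the details because we need uniformity over all $y$.

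\begin{lem}\label{lem:nec}
For all $R,\delta>0$ there are $\eps,c_0>0$ such that the following holds for all large $n$. If $y\in\R^n$ satisfies
\begin{equation}\label{eq:violate}
\frac1n\sum_ih_R(y_i-z)\ge z+\delta\qquad\text{for all }z\in[0,1],
\end{equation}
and $G$ is a GOE matrix, then with probability at least $1-e^{-c_0n^2}$ the matrix $\diag(y)-G$ has more than $2\eps n$ eigenvalues below $-\eps$.
\end{lem}

\begin{proof}
Let $H=\diag(y)-G$. Let $\pi_n$ be its expected empirical spectral measure, and let $\nu_n=n^{-1}\sum_i\delta_{y_i}$. We claim that there is $\eps_0>0$ such that $\pi_n((-\infty,-\eps_0))\ge\eps_0$ for all large $n$ and all $y$ satisfying (\ref{eq:violate}).

Suppose not. Then along a sequence $n\to\infty$ there are vectors $y$ satisfying (\ref{eq:violate}) for which $\pi_n((-\infty,-t))\to0$ for every $t>0$. Since $\P(\|G\|\le3)\to1$, Weyl's inequality gives
\begin{equation}\label{eq:noleft}
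\nu_n((-\infty,-5])\to0 .
\end{equation}
Pass to a subsequence along which $\pi_n\to\pi$ and $\nu_n\to\nu$ vaguely. The limits have mass at most one, and $\pi$ is supported on $[0,\infty)$.

Fix $\zeta$ with $\operatorname{Im}\zeta>0$. Put $\mathcal R=(H-\zeta)^{-1}$ and $m_n=n^{-1}\E\tr\mathcal R$. Gaussian integration by parts gives
\[
(y_i-\zeta)\E\mathcal R_{ii}=1+n^{-1}\E\big[\mathcal R_{ii}\tr\mathcal R+(\mathcal R^2)_{ii}\big].
\]
By the Gaussian Poincar\'e inequality, $\Var(\tr\mathcal R)=O(1)$. Hence $(y_i-\zeta-m_n)\E\mathcal R_{ii}=1+O(1/n)$ uniformly in $y$ and $i$, while $|y_i-\zeta-m_n|\ge\operatorname{Im}\zeta$. Divide, average over $i$ and let $n\to\infty$. We find that $m(\zeta)=\int(\lambda-\zeta)^{-1}\pi(d\lambda)$ satisfies
\begin{equation}\label{eq:pastur}
m(\zeta)=\int\frac{\nu(du)}{u-\omega(\zeta)},\qquad \omega(\zeta)=\zeta+m(\zeta).
\end{equation}
Taking imaginary parts shows that $\int|u-\omega(\zeta)|^{-2}\nu(du)\le1$, and hence that $|m|\le1$.

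The function $m$ extends continuously to $(-\infty,0)$, where it is nonnegative and nondecreasing. Let $z=m(0-)\in[0,1]$. Then $\omega$ maps $(-\infty,0)$ increasingly onto $(-\infty,z)$. By Fatou's lemma, $\int(u-t)^{-2}\nu(du)\le1$ for every $t<z$. So $\nu([t-r,t+r])\le r^2$ for all $t<z$ and $r>0$, which forces $\nu((-\infty,z))=0$. Thus (\ref{eq:pastur}) also holds for real $\zeta<0$, and monotone convergence as $\zeta\uparrow0$ gives $\int(u-z)^{-1}\nu(du)=z$. The function $h_R$ is bounded and continuous, and it vanishes at $+\infty$. Together with (\ref{eq:noleft}), this yields
\[
\limsup\int h_R(u-z)\,\nu_n(du)\le z,
\]
which contradicts (\ref{eq:violate}). The claim is proved.

Let $\chi$ equal $1$ on $(-\infty,-\eps_0]$, equal $0$ on $[-\eps_0/2,\infty)$, and be linear in between. Then $\E\tr\chi(H)\ge\eps_0n$. By the Hoffman--Wielandt inequality, $\tr\chi(H)$ is a $C/\eps_0$-Lipschitz function of the standard Gaussian variables that define $G$. Gaussian concentration gives $\P(\tr\chi(H)\le\eps_0n/2)\le e^{-c_0n^2}$. Take $\eps=\eps_0/4$.
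\end{proof}

\section{Gaussian Approximations on the Exponential Scale}\label{sec:ga}

\subsection{Exponential Functionals}

The first approximation is a multiplicative version of Lindeberg's replacement argument; see \citet{Cha06} for the additive version and its use for random matrices. The key point is that one edge changes a Laplacian by a matrix of rank one, however large its weight is.

\begin{lem}\label{lem:lind}
Let Assumption~\ref{as:main} hold. Let $f\in C_b^3$, and let $g$ be smooth with $g'$ compactly supported. For a diagonal matrix $D$ put
\[
Z(v)=\exp\Big(\sum_if(H_{ii})-\tr g(H)\Big),\qquad H=L(v)+D .
\]
If $\gamma$ has i.i.d.\ $N(0,1/n)$ entries, then $\log\E Z(v^s)=\log\E Z(\gamma)+o(n)$, uniformly in $s$ and $D$.
\end{lem}

\begin{proof}
Fix all entries except $v_{ij}=t$, and write $Z(t)=e^{\psi(t)}$. Then $H=H_0+tP$ with $P=(\be_i-\be_j)(\be_i-\be_j)^\top$. The eigenvalues of $H$ and $H_0$ interlace, and only two diagonal entries depend on $t$. Hence
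\[
|\psi(t)-\psi(0)|\le\|g'\|_{L^1}+4\|f\|_\infty\qquad\text{for all }t\in\R .
\]
Next, $\partial_t\tr g(H)=\tr(Pg'(H))$. The Fourier transform of $g'$ is a Schwartz function, and Duhamel's formula gives $\|\partial_t^ke^{\mathrm i\omega H}\|\le(2|\omega|)^k$. So $\psi'$, $\psi''$ and $\psi'''$ are bounded by a constant that depends only on $f$ and $g$. It follows that, for all $t$, we have $Z(0)\le CZ(t)$ and
\[
|Z(t)-Z(0)-tZ'(0)-t^2Z''(0)/2|\le CZ(0)\min(t^2,|t|^3).
\]
The variables $v^s_{ij}$ and $\gamma_{ij}$ have the same first two moments. Moreover $\E|\gamma_{ij}|^3=o(1/n)$ and
\[
n\,\E\min(|v^s_{ij}|^2,|v^s_{ij}|^3)\le\ell^{-3}+\E[\xi^2;\,|\xi|>\sqrt n/\ell^3]\to0 .
\]
Replacing $v^s_{ij}$ by $\gamma_{ij}$ thus multiplies the conditional expectation of $Z$, given the other entries, by a factor $1+o(1/n)$, uniformly in those entries. There are fewer than $n^2$ replacements.
\end{proof}

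\subsection{A Local Lower Bound}

Lemma~\ref{lem:lind} cannot detect a single negative eigenvalue, so it gives no lower bound for $\P(L(v)\succeq0)$. The next lemma does. It bounds a smoothed density of the degree vector $A(v)\one$, restricted to the event of a spectral gap, from below by the $N(0,\Sigma)$ density.

\begin{lem}\label{lem:local}
Fix $\eps,K>0$ and let $\tau=\ell^{-2}$. Let $\mathcal Y$ be the set of $y\in\R^n$ such that $|y|_\infty\le\ell$, $|y|^2\le Kn$ and
\[
z-\frac1n\sum_i\frac1{y_i-z}\ge3\eps\qquad\text{for some }z<\min_iy_i .
\]
Uniformly over regular arrays $v$ and $y\in\mathcal Y$,
\[
\E\Big[\tau^{-n/2}\exp\Big(-\frac{|A(v)\one-y|^2}{2\tau}\Big);\ L(v)\succeq2\eps\Pi\Big]
\ge\exp\Big(-\frac12y^\top\Sigma^{-1}y-o(n)\Big).
\]
\end{lem}

We split the edges into blocks and reveal the blocks in turn. Each block is tilted slightly, so as to steer the degrees towards $y$. The steering rule is a discrete form of the drift of a Brownian bridge. Such adaptive changes of measure are classical; see \citet{DE97} and \citet{Leh13}. Here the tilts are so small that the steered matrix stays close in operator norm, on $\one^\perp$, to a matrix with independent entries.

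We shall use Freedman's inequality in the form of \citet[Theorem 1.2]{Tro11}. Let $(N_k)$ be a martingale of symmetric $d\times d$ matrices with $N_0=0$. Suppose that its increments have norm at most $B$ and its predictable quadratic variation has norm at most $\sigma^2$. Then
\begin{equation}\label{eq:freedman}
\P\big(\max_k\|N_k\|\ge t\big)\le2d\exp\Big(-\frac{t^2/2}{\sigma^2+Bt/3}\Big).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $M=\lceil\ell^3\rceil$, $T=\ell^{7/4}$ and $\eta=2T\beta=4\ell^{-5/4}$. Write $d_{ij}=\be_i+\be_j$ and $x=A(v)\one=\sum_{i<j}v_{ij}d_{ij}$.

\medskip\noindent\emph{Step 1: the blocks.}
There is a partition of the edges into blocks $\mathcal B_1,\dots,\mathcal B_M$ whose adjacency matrices $A_k$ satisfy
\begin{equation}\label{eq:blocks}
\|A_k-J/M\|\le n^{2/3},\qquad |A_k\one-(n/M)\one|_\infty\le n^{2/3}.
\end{equation}
Indeed, assign the edges to blocks independently and uniformly. By (\ref{eq:freedman}) with $B=1$ and $\sigma^2=n$, the bounds (\ref{eq:blocks}) hold with probability tending to one. Fix such a partition and define
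\[
V_k=\frac1n\sum_{ij\in\mathcal B_k}d_{ij}d_{ij}^\top,\qquad
S_k=\tau\,\Id+\sum_{k'\ge k}V_{k'},\qquad r_k=\tau+\frac{M-k+1}{M}.
\]
Thus $S_{M+1}=\tau\,\Id$ and $S_1=\Sigma+(\tau-2/n)\Id\succeq\Sigma$. Since $nV_k=\diag(A_k\one)+A_k$, (\ref{eq:blocks}) gives $\|V_k-\Sigma/M\|\le2n^{-1/3}$ and
\begin{equation}\label{eq:VS}
\|V_k\|\le3/M,\qquad \tr V_k\le(1+\eta)n/M,\qquad \|S_k^{-1}\|\le(1+\eta)/r_k .
\end{equation}

\medskip\noindent\emph{Step 2: the change of measure.}
Let $P_{ij}$ be the law of $v_{ij}$ and let $\P$ be the product of these laws. We define a new law $\Q$ for $v$. Start with $t_1=S_1^{-1}y$. The explicit form of $S_1$ gives $|t_1|_\infty\le2\ell$. Suppose that the first $k-1$ blocks have been sampled and that $t_k$ is known. Let $\hat t_k=t_k$ if $|t_k|_\infty\le T$, and $\hat t_k=0$ otherwise. Sample the entries $v_{ij}$, $ij\in\mathcal B_k$, independently from the laws
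\[
(1+\alpha_{ij}u)\,P_{ij}(du),\qquad \alpha_{ij}=d_{ij}^\top\hat t_k .
\]
These are probability measures, because $P_{ij}$ is centered and $|\alpha_{ij}u|\le\eta$ on its support. They have mean $\alpha_{ij}/n$ and variance at most $(1+\eta)/n$. Then set
\[
\Delta_k=\sum_{ij\in\mathcal B_k}(v_{ij}-\alpha_{ij}/n)d_{ij},\qquad t_{k+1}=t_k-S_{k+1}^{-1}\Delta_k .
\]
Given the earlier blocks, $\Delta_k$ is centered with covariance at most $(1+\eta)V_k$. In particular $(t_k)$ is a $\Q$-martingale.

Reveal the edges one at a time, in the order of the blocks. By (\ref{eq:VS}), each coordinate of this martingale has increments $O(\beta/\tau)=O(1/\ell)$ and predictable quadratic variation at most $C\sum_k(Mr_{k+1}^2)^{-1}\le C\ell^2$. So (\ref{eq:freedman}) shows that the event
\[
\mathcal G_1=\{|t_k|_\infty\le T\text{ for all }k\le M+1\}
\]
has $\Q$-probability at least $1-2n\exp(-c_0\ell^{3/2})\ge1-1/n$. On $\mathcal G_1$,
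\[
S_{k+1}t_{k+1}=S_kt_k-V_kt_k-\Delta_k=S_kt_k-\sum_{ij\in\mathcal B_k}v_{ij}d_{ij}.
\]
Summing over $k$, we obtain
\begin{equation}\label{eq:hit}
y-x=\tau t_{M+1},\qquad |y-x|_\infty\le\tau T=\ell^{-1/4}\qquad\text{on }\mathcal G_1 .
\end{equation}

\medskip\noindent\emph{Step 3: the spectral gap.}
Together with each $v_{ij}$, sample a variable $v'_{ij}$ of law $P_{ij}$, using a maximal coupling and fresh randomness. The conditional law of $v'_{ij}$ given all earlier samples is $P_{ij}$. Hence $v'$ is a regular array. On the event $v_{ij}\ne v'_{ij}$, the two variables have conditional subprobability laws $(\alpha_{ij}u)_+P_{ij}(du)$ and $(\alpha_{ij}u)_-P_{ij}(du)$. The conditional second moment of $v_{ij}-v'_{ij}$ is therefore at most $2\int u^2|\alpha_{ij}u|P_{ij}(du)\le2\eta/n$. Write
\[
A(v)=A(v')+n^{-1}A(\alpha)+N .
\]
The matrix $N$ is the final value of a martingale with increments $(v_{ij}-v'_{ij}-\alpha_{ij}/n)(\be_i\be_j^\top+\be_j\be_i^\top)$. For it we may take $B=4\beta$ and $\sigma^2=2\eta$ in (\ref{eq:freedman}). So $\|N\|\le\ell^{-1/16}$ with probability at least $1-2n\exp(-c_0\ell^{9/8})\ge1-1/n$. For the drift we have
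\[
A(\alpha)=\sum_k\big(\diag(\hat t_k)A_k+A_k\diag(\hat t_k)\big).
\]
Since $J\Pi=\Pi J=0$, (\ref{eq:blocks}) gives $n^{-1}\|\Pi A(\alpha)\Pi\|\le2MTn^{-1/3}$. Now apply Lemma~\ref{lem:suff} to $v'$ and $y$, and use (\ref{eq:hit}). With probability at least $1-3/n$, the event $\mathcal G_1$ holds and
\[
L(v)=\Pi\big(\diag(x)-A(v)\big)\Pi\succeq(3\eps-o(1))\Pi .
\]
Hence $\mathcal G=\mathcal G_1\cap\{L(v)\succeq2\eps\Pi\}$, which depends only on $v$, satisfies $\Q(\mathcal G)\ge1-3/n$.

\medskip\noindent\emph{Step 4: the cost.}
For $|u|\le\eta$ we have $(1+u)\log(1+u)\le u+(1+\eta)u^2/2$. The chain rule for relative entropy gives
\[
\KL(\Q\,|\,\P)\le\frac{1+\eta}{2n}\,\E_\Q\sum_{i<j}\alpha_{ij}^2\le\frac{1+\eta}2\sum_k\E_\Q\,t_k^\top V_kt_k .
\]
By the martingale property and the identity $S_{k+1}=S_k-V_k$,
\[
\E_\Q\,t_{k+1}^\top S_{k+1}t_{k+1}=\E_\Q\big[t_k^\top S_kt_k-t_k^\top V_kt_k+\Delta_k^\top S_{k+1}^{-1}\Delta_k\big].
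\]
Sum over $k$ and use (\ref{eq:VS}) to get
\[
\sum_k\E_\Q\,t_k^\top V_kt_k+\tau\,\E_\Q|t_{M+1}|^2\le y^\top\Sigma^{-1}y+(1+\eta)^3\sum_{k=1}^M\frac n{Mr_{k+1}} .
\]
The last sum is at most $n\{(M\tau)^{-1}+\log(1+1/\tau)\}=n\log(1/\tau)+o(n)$. Put $\Xi=|x-y|^2/(2\tau)$, which equals $\tau|t_{M+1}|^2/2$ on $\mathcal G$. Since $|y|^2\le Kn$ and $\eta\log(1/\tau)\to0$, we conclude that
\begin{equation}\label{eq:cost}
\KL(\Q\,|\,\P)+\E_\Q[\Xi;\mathcal G]\le\frac12y^\top\Sigma^{-1}y+\frac n2\log\frac1\tau+o(n).
\end{equation}
Let $\Q_{\mathcal G}=\Q(\cdot\,|\,\mathcal G)$. Splitting the relative entropy over $\mathcal G$ and its complement shows that $\Q(\mathcal G)\KL(\Q_{\mathcal G}\,|\,\P)\le\KL(\Q\,|\,\P)+\log2$. By Jensen's inequality,
\[
-\log\E_\P[e^{-\Xi};\mathcal G]\le\KL(\Q_{\mathcal G}\,|\,\P)+\E_{\Q_{\mathcal G}}\Xi
\le\frac{\KL(\Q\,|\,\P)+\E_\Q[\Xi;\mathcal G]+\log2}{1-3/n}.
\]
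The lemma now follows from (\ref{eq:cost}).
\end{proof}

\section{Proofs}\label{sec:proofs}

In this section $\theta=\theta_*$ and $\Lambda=\Lambda_{\theta_*}$.

\subsection{Bounds for a Single Cut}

\begin{lem}\label{lem:lower}
Let Assumption~\ref{as:main} hold. For every $\delta>0$ there is $\eps>0$ such that $\P(L(v^s)\succeq\eps\Pi)\ge e^{-(I+\delta)n}$ for all large $n$ and all $s$.
\end{lem}

\begin{proof}
By Assumption~\ref{as:main}, $\P(|\xi|>\sqrt n/\ell^3)=o(1/n)$. So the event that $|\xi_{ij}|\le\sqrt n/\ell^3$ for all $i<j$ has probability $e^{-o(n)}$. Condition on this event. The $\xi_{ij}$ remain i.i.d., with mean $m=o(n^{-1/2})$ and standard deviation $\sigma=1+o(1)$. The array $v_{ij}=-s_is_j(\xi_{ij}-m)/(\sigma\sqrt n)$ is regular, and $\|L(v^s)-\sigma L(v)\|\le|m|\sqrt n=o(1)$. Both Laplacians vanish on $\one$. It is therefore enough to bound $\P(L(v)\succeq2\eps\Pi)$ from below.

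Multiply the inequality of Lemma~\ref{lem:local} by $(2\pi)^{-n/2}$ and integrate over $\mathcal Y$. Since $y^\top\Sigma^{-1}y=\min_a\{|y-a\one|^2+na^2\}$, for every $a\in\R$ we get
\begin{equation}\label{eq:integrate}
\P(L(v)\succeq2\eps\Pi)\ge e^{-na^2/2-o(n)}\int_{\mathcal Y}\prod_i\phi(y_i-a)\,dy .
\end{equation}
Take $a=\theta+4\eps$ and $z=z_*+4\eps$, and substitute $y_i=z+u_i$. Then
\[
\phi(y_i-a)=\phi(u_i-c_*)=e^{-\Lambda(c_*)+\theta/u_i}\,p_{\theta,c_*}(u_i),\qquad u_i>0 .
\]
Let the $u_i$ be i.i.d.\ with density $p_{\theta,c_*}$, and let $K$ be a large constant. This density has Gaussian tails. By (\ref{eq:saddle}) and the law of large numbers, with probability tending to one we have
\[
\Big|\frac1n\sum_iu_i^{-1}-z_*\Big|\le\eps,\qquad |y|_\infty\le\ell,\qquad |y|^2\le Kn .
\]
These conditions imply $y\in\mathcal Y$. So the right side of (\ref{eq:integrate}) is at least
\[
\exp\Big(-n\Big\{\frac{(\theta+4\eps)^2}2+\Lambda(c_*)-\theta(z_*-\eps)+o(1)\Big\}\Big).
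\]
Finally, $\theta^2/2+\Lambda(c_*)-\theta z_*=F(\theta,c_*)=I$. Choose $\eps$ small.
\end{proof}

For the upper bound we keep track of the margins. For $f\in C_b^3$ define
\begin{align*}
\Lambda^f(m,z)&=-\log\int_z^\infty\phi(u-m)\exp\Big(f(u)-\frac\theta{u-z}\Big)du,\\
\Psi^f(a,b,\rho,z)&=\frac{a^2}2-\theta z+\frac{1+\rho}2\Lambda^f(a-b,z)+\frac{1-\rho}2\Lambda^f(a+b,z).
\end{align*}
The domain of $\Psi^f$ is $a\in\R$, $b\ge0$, $\rho\in[0,1]$, $z\in[0,1]$.

\begin{lem}\label{lem:upper}
Under Assumption~\ref{as:main}, for every $f\in C_b^3$,
\[
\limsup_{n\to\infty}\frac1n\log\max_s\E\Big[\exp\Big(\sum_if(Y_i(s))\Big);\ C_s\succeq0\Big]\le-\inf\Psi^f .
\]
\end{lem}

\begin{proof}
Since $C_s=C_{-s}$, we may assume $\rho\ge0$. Then $b\ge0$, because $\mu\ge0$. Fix $R,\delta>0$ and take $\eps$ from Lemma~\ref{lem:nec}. Fix $K>0$, and let $g:\R\to[0,K]$ be smooth, equal to $K$ on $(-\infty,-\eps]$ and to $0$ on $[0,\infty)$. All estimates below are uniform in $s$.

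If $C_s\succeq0$, then by (\ref{eq:split}) the matrix $L(v^s)-b\diag(s)$ has at most one negative eigenvalue. Its diagonal entries are $Y_i(s)-\mu/\sqrt n=Y_i(s)-o(1)$. By Lemma~\ref{lem:lind} with $D=-b\diag(s)$, the expectation in the statement is at most
\begin{equation}\label{eq:togauss}
e^{K+o(n)}\,\E Z(v^s)=e^{o(n)}\,\E Z(\gamma).
\end{equation}

We now decouple the diagonal of the Gaussian Laplacian; compare \citet{CLO22}. Realize $\gamma$ as the off-diagonal part of a GOE matrix $G$. Then
\[
H=L(\gamma)-b\diag(s)=\diag(y)-G,\qquad y=G\one-bs .
\]
The vector $G\one\sim N(0,\Sigma)$ is independent of $\Pi G\Pi$. Let $G''$ be an independent GOE matrix, and put $G'=\Pi G\Pi+G''-\Pi G''\Pi$. Then $G'$ is a GOE matrix independent of $y$, and $G-G'$ has rank at most two.

If $H$ has more than $\eps n$ eigenvalues below $-\eps$, then $Z(\gamma)\le e^{n\|f\|_\infty-K\eps n}$. Otherwise $\diag(y)-G'$ has at most $2\eps n$ such eigenvalues. By Lemma~\ref{lem:nec}, outside an event of probability $e^{-c_0n^2}$ this implies that (\ref{eq:violate}) fails for some $z$. Round that $z$ down to a multiple of $\delta$. Since $h_R$ is nonincreasing, we obtain
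\[
\sum_ih_R(y_i-z)\le n(z+2\delta)\qquad\text{for some }z\in\delta\mathbb Z\cap[0,1].
\]
Also $H_{ii}=y_i-G_{ii}$. A chi-square tail bound gives $\sum_if(H_{ii})\le\sum_if(y_i)+\delta n$ outside an event of probability $e^{-c_0n^2}$. Hence
\begin{multline}\label{eq:chernoff}
\E Z(\gamma)\le e^{n\|f\|_\infty}\big(e^{-K\eps n}+2e^{-c_0n^2}\big)\\
+e^{(2\theta+1)\delta n}\sum_{z\in\delta\mathbb Z\cap[0,1]}\E\exp\Big(n\theta z+\sum_i\big\{f(y_i)-\theta h_R(y_i-z)\big\}\Big).
\end{multline}
Define $\Psi^f_R$ like $\Psi^f$, but with $\Lambda^f$ replaced by
\[
\Lambda_R^f(m,z)=-\log\int_\R\phi(u-m)\exp\big(f(u)-\theta h_R(u-z)\big)\,du .
\]
In distribution, $y$ equals $a\one-bs$ plus a standard Gaussian vector, where $a\sim N(0,1/n)$ is independent of that vector. So the last expectation in (\ref{eq:chernoff}) equals
\[
\sqrt{\frac n{2\pi}}\int_\R\exp\big(-n\Psi_R^f(a,b,\rho,z)\big)\,da .
\]
Since $\Lambda_R^0\ge0$ and $\rho\ge0$,
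\begin{equation}\label{eq:coercive}
\Psi_R^f(a,b,\rho,z)\ge\frac{a^2}2+\frac12\Lambda_R^0(a-b,z)-\theta-\|f\|_\infty .
\end{equation}
Thus $\int e^{-\Psi_R^f}da\le C$, and the expectation is at most $C\sqrt n\exp(-(n-1)\inf\Psi_R^f)$. Let $n\to\infty$, then $K\to\infty$, and then $\delta\to0$. By (\ref{eq:togauss}) and (\ref{eq:chernoff}), the upper limit in the statement is at most $-\inf\Psi_R^f$.

It remains to let $R\to\infty$. The continuous functions $\Psi_R^f$ increase pointwise to $\Psi^f$. Fix $t<\inf\Psi^f$. By (\ref{eq:coercive}), $a$ is bounded on $\{\Psi_R^f\le t\}$. Moreover $\Lambda_R^0(a-b,z)\to\theta R$ as $b\to\infty$, uniformly for bounded $a$ and $z$. So these sets are compact for large $R$. They are nested with empty intersection, so one of them is empty. Hence $\lim_R\inf\Psi_R^f\ge t$.
\end{proof}

\begin{lem}\label{lem:psi}
We have $\inf\Psi^0\ge I$. If $f\in C_b^3$ and $\int f\,d\nu_*<0$, then $\inf\Psi^{tf}>I$ for all sufficiently small $t>0$.
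\end{lem}

\begin{proof}
Note that $\Lambda^0(m,z)=\Lambda(m-z)$. By the convexity and monotonicity in Lemma~\ref{lem:saddle},
\[
\frac{1+\rho}2\Lambda(a-b-z)+\frac{1-\rho}2\Lambda(a+b-z)\ge\Lambda(a-b\rho-z)\ge\Lambda(a-z).
\]
If $b>0$, at least one of these inequalities is strict. Consequently
\[
\Psi^0\ge\frac{a^2}2-\theta z+\Lambda(a-z)=\frac{(a-\theta)^2}2+F(\theta,a-z)\ge I,
\]
and equality is possible only on the compact set $\mathcal M=\{a=\theta,\ b=0,\ z=z_*\}$.

The derivative $\partial_t\Psi^{tf}$ is continuous in all variables. By (\ref{eq:nu}), at $t=0$ it equals $-\int f\,d\nu_*>0$ on $\mathcal M$. So there is an open neighborhood of $\mathcal M$ on which $\Psi^{tf}\ge I+c_0t$ for small $t>0$. The sublevel sets of $\Psi^0$ are compact, so outside this neighborhood $\Psi^0\ge I+\delta$ for some $\delta>0$. There $\Psi^{tf}\ge I+\delta-t\|f\|_\infty$.
\end{proof}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:structure}}

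\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemmas~\ref{lem:upper} and~\ref{lem:psi} with $f=0$ give $\max_s\P(C_s\succeq0)\le e^{-In+o(n)}$. By Lemma~\ref{lem:cert} and a union bound over $s$, the instance is exact with probability at most $e^{-\kappa n+o(n)}$.

For the lower bound, fix $\delta>0$ and take $\eps$ from Lemma~\ref{lem:lower}. Consider the $2^{n-o(n)}$ vectors $s$ with $s_1=1$ and $|\sum_is_i|\le1$. For these, $|b|\le\mu/\sqrt n\to0$. If $L(v^s)\succeq\eps\Pi$, then (\ref{eq:split}) and $\mu\ge0$ give $C_s=\Pi C_s\Pi\succeq(\eps-|b|)\Pi$. So $w$ is strictly exact, and $ss^\top$ is the only solution of (\ref{eq:sdp}). In particular, the events $\{L(v^s)\succeq\eps\Pi\}$ are disjoint for these $s$. Summing their probabilities gives
\[
\P(w\text{ is strictly exact})\ge2^{n-o(n)}e^{-(I+\delta)n}.
\]
Since $\delta$ is arbitrary, the first two assertions follow. For the last one, apply Lemmas~\ref{lem:lower}--\ref{lem:psi} to the weights $-\xi_{ij}$, with $\mu=0$ and $s=\one$.
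\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:structure}]
If $w$ is exact, every maximum cut $s$ has $C_s\succeq0$. Let $f\in C_b^3$ with $\int f\,d\nu_*<0$, and choose $t>0$ as in Lemma~\ref{lem:psi}. Markov's inequality and Lemma~\ref{lem:upper} give
\[
\P\Big(C_s\succeq0\text{ and }\sum_if(Y_i(s))\ge0\text{ for some }s\Big)\le2^ne^{-n\inf\Psi^{tf}+o(n)}\le e^{-(\kappa+c_0)n}.
\]
By Theorem~\ref{th:main}, this event remains exponentially unlikely after conditioning on exactness. Apply this to $f=\pm(f_0-\int f_0\,d\nu_*)-\eps/4$, where $f_0$ runs over finitely many smooth approximations to indicators of half-lines. Since $\nu_*$ has a continuous distribution function, the theorem follows.
\end{proof}

\subsection{Proof of Corollary \ref{cor:graphs}}

\begin{proof}
Let $w_{ij}$ be the indicator of the edge $ij$ divided by $\sqrt{p(1-p)}$. Then $\mu\ge0$, and both $\mu$ and $|\xi|$ are at most $(p(1-p))^{-1/2}\le\sqrt n/\ell^3$. So Assumption~\ref{as:main} holds, and (i) follows from Theorem~\ref{th:main}. The count of graphs is the case $p=1/2$.

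For (ii), let $s$ be a maximum cut with $\rho\ge0$. Then
\[
\mathrm{MC}(\Gamma)-\frac{e(\Gamma)}2=\frac{\sqrt{np(1-p)}}4\sum_iY_i(s).
\]
The law $\nu_*$ has mean $2\theta_*$. By Theorem~\ref{th:structure}, it is enough to show that the empirical laws of the margins are uniformly integrable, on events of conditional probability tending to one.

For a fixed sign vector $s$ let $x=A(v^s)\one$, so that $Y_i(s)=x_i-bs_i+\mu/\sqrt n$. For a fixed nonempty vertex set $B$, Hoeffding's inequality gives
\[
\P\Big(\sum_{i\in B}x_i>K\sqrt{n|B|}\Big)\le e^{-c_0K^2n},
\]
where $c_0$ depends only on $p$. There are at most $4^n$ pairs $(s,B)$. Choose $K$ with $c_0K^2>\log4+\kappa$. Then, with conditional probability tending to one, $\sum_{i\in B}x_i\le K\sqrt{n|B|}$ for all such pairs. For the maximum cut, the margins are nonnegative, and the choice $B=\{i:s_i=1\}$ gives $0\le b\le2K+o(1)$. Hence $\sum_{i\in B}Y_i(s)\le C\sqrt{n|B|}$ for every $B$. This is the required uniform integrability.
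\end{proof}

\end{document}
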